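\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}
\title[Analytic approximation with the same Lipschitz constant]{Real analytic approximation with the same Lipschitz constant on nonseparable and on polyhedral Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Real analytic approximation, Lipschitz constant, separating polynomial, polyhedral space}

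\begin{abstract}
Suppose that a Banach space $X$, of any density, has a separating polynomial. We prove that each Lipschitz function $f:X\to\R$ is a uniform limit of real analytic functions $g$ with $\Lip(g)\leq\Lip(f)$. The same holds on every separable isomorphically polyhedral space, and in particular on $c_0$, which has no separating polynomial. On open subsets of all these spaces, $C^1$ functions can be $C^1$-finely approximated by real analytic functions.
\end{abstract}

\maketitle

\section{Introduction and main results}

Real analytic approximation on Banach spaces is much better understood for the values of a function than for its derivative. On $\R^n$ there is no such difference, because Whitney's theorem \cite{Wh} controls both, with an error given by any positive continuous function. In infinite dimensions, Kurzweil \cite{K} obtained analytic approximations of continuous maps on separable spaces with a \emph{separating polynomial}, that is, a continuous polynomial $P$ with $P(0)=0<\inf_{\|x\|=1}|P(x)|$. Fry \cite{Fr} and Cepedello Boiso and H\'ajek \cite{CH} treated uniformly continuous functions on $c_0$, and Deville, Fonf and H\'ajek \cite{DFH} treated norms on separable polyhedral spaces.

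For general Lipschitz functions the basic result is due to Azagra, Fry and Keener \cite{AFK1}; a shorter proof was given by Johanis \cite{J1}. It says that on a separable space $X$ with a separating polynomial, each Lipschitz $f:X\to\R$ is a uniform limit of analytic functions $g$ with $\Lip(g)\leq C\Lip(f)$. The constant $C$ depends on $X$, and any $C>1$ will do on a separable Hilbert space. In \cite{AFK2} the same authors approximated uniformly continuous derivatives as well.

The strongest results that we know of are those of Wang \cite{Wa}. They give fine analytic approximation of \emph{continuous} maps on every space with a separating polynomial, and on a class of separable spaces which contains $c_0$. Wang's first order theorems need a separating polynomial together with one more hypothesis: either $X$ is separable \cite[Theorem 1.5]{Wa}, or $X$ is complemented in a space which has a separating polynomial and an unconditional finite-dimensional decomposition, possibly uncountable \cite[Theorem 1.3]{Wa}. Approximation with no loss in the Lipschitz constant is obtained in \cite[Section 8.1]{Wa}. In view of that work and of the theorem of Johanis \cite{J2} recalled in Section 3, we regard the value $C=1$ as known for these two classes of spaces.

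Two questions remain. First, is a separating polynomial enough by itself? This is the generality in which Questions two and three of \cite{AFK1} are posed. We show that it is.

\begin{theorem}\label{main}
Suppose that the Banach space $X$, separable or not, has a separating polynomial. Given a Lipschitz function $f:X\to\R$ and $\varepsilon>0$, one can find a real analytic $g:X\to\R$ with
\[
\sup_{x\in X}|f(x)-g(x)|\leq\varepsilon\qquad\text{and}\qquad \Lip(g)\leq\Lip(f).
\]
\end{theorem}

This applies, for example, to every closed subspace of $L_{2k}(\mu)$, for any measure $\mu$ and any equivalent norm. Such a space need not be in either of Wang's classes: take $\ell_4(\Gamma)\oplus E$, where $\Gamma$ is uncountable and $E\subset\ell_4$ fails the approximation property \cite{Da}.

Second, can anything of this kind hold without a separating polynomial? The obvious test case is $c_0$. A norm is \emph{polyhedral} if all finite-dimensional sections of its unit ball are polytopes, and a space is \emph{isomorphically polyhedral} if it has an equivalent polyhedral norm. Examples are $c_0$, the spaces $C(K)$ with $K$ countable and compact, and their closed subspaces.

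\begin{theorem}\label{poly}
The conclusion of Theorem \ref{main} holds for every separable isomorphically polyhedral Banach space $X$.
\end{theorem}

As far as we know, this is new for $c_0$ even with $C\Lip(f)$ in place of $\Lip(f)$. Both theorems will be deduced from the next one, in which $\lip(f,x)=\inf_{r>0}\Lip(f|_{B(x,r)})$.

\begin{theorem}\label{fine}
Let $X$ be as in Theorem \ref{main} or as in Theorem \ref{poly}. Let $U\subset X$ be open and let $\varepsilon:U\to(0,\infty)$ be continuous.
\begin{enumerate}
\item If $f\in C^1(U)$, there is a real analytic $g:U\to\R$ with $|f-g|\leq\varepsilon$ and $\|f'-g'\|\leq\varepsilon$ on $U$.
\item If $f:U\to\R$ satisfies $\lip(f,x)\leq L(x)$ for a continuous function $L:U\to[0,\infty)$, there is a real analytic $g:U\to\R$ with $|f-g|\leq\varepsilon$ and $\|g'\|\leq L+\varepsilon$ on $U$.
\end{enumerate}
\end{theorem}

Part (1) proves the conjecture on $C^1$-fine approximation stated in \cite{AFK1}, with no additional hypothesis on the space. All our functions are real valued, so the vector valued results of \cite{Wa} are not contained in ours.

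\section{A brief outline of the proof}

We pass through an intermediate class $\cS$ of smooth functions. For Theorem \ref{main} it consists of the functions which are locally smooth functions of finitely many polynomials; classes of this type were introduced in \cite{Wa}. For Theorem \ref{poly} only polynomials of degree at most one are allowed.

The first task is to approximate a $1$-Lipschitz function $f$ by members of $\cS$ with Lipschitz constants close to $1$. Partitions of unity show that this is a local problem, so it is enough to approximate $f$ by a function which is locally a finite lattice combination of functions that we can already handle. On a separable space we do this with smooth cones lying above and below the graph of $f$.

On a nonseparable space we argue by induction on the density. If $(\Pi_\alpha)$ is a projectional resolution of the identity, the inductive hypothesis takes care of the functions $f\circ\Pi_\alpha$. We perturb them so that their supremum is close to $f$ and is locally a finite maximum. This is the step which makes unconditional decompositions unnecessary. It increases the Lipschitz constant, and such losses could not be allowed to accumulate along a transfinite induction. However, Johanis's theorem lets us bring any finite constant back down to $1+\delta$ at each stage.

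The second task is to approximate $f\in\cS$, with its derivative, by analytic functions. We write $f=\sum h_n$, where $h_n$ vanishes on the first $n-1$ sets of a countable cover. Then we replace $h_n$ by an entire function which is small on fixed complex neighbourhoods of those sets. In a nonseparable space each $h_n$ is made of uncountably many pieces, which we sum by means of an injection into $\ell_p(\Gamma)$. In a polyhedral space we cut $h_n$ into finitely many pieces, each of them separated from the earlier sets by hyperplanes.

This gives Theorem \ref{fine}. A small radial contraction of $X$ then removes the last error in the Lipschitz constant.

\section{Notation and basic definitions}

Banach spaces are real and polynomials are continuous. We write $B(x,r)$ for an open ball and $\widetilde X=X+iX$ for the complexification. Supports of functions are closed in $X$. By an \emph{entire} function we mean a holomorphic function on $\widetilde X$ which is bounded on bounded sets and real on $X$. Polynomials on $X$ are identified with their entire extensions. For a differentiable function $h$ put
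\[
|h|_x=|h(x)|+\|h'(x)\|,\qquad\text{so that}\qquad |gh|_x\leq|g|_x|h|_x .
\]
We fix a $C^\infty$ function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$.

Throughout, we are in one of two cases.
\begin{itemize}
\item[(A)] $X$ has a separating polynomial. A \emph{generator} is any polynomial on $X$.
\item[(B)] $X$ is separable and isomorphically polyhedral. A \emph{generator} is any continuous affine function on $X$.
\end{itemize}

\begin{definition}
Let $V\subset X$ be open. The class $\cS(V)$ consists of the functions which, near each point of $V$, have the form $\varphi(\xi_1,\dots,\xi_k)$ with $\varphi\in C^\infty(\R^k)$ and generators $\xi_1,\dots,\xi_k$. The class $\cL_C(V)$ consists of the uniform limits on $V$ of functions $g\in\cS(V)$ with $\|g'\|\leq C$.
\end{definition}

A smooth function of finitely many members of $\cS(V)$ is in $\cS(V)$, and so is a locally finite sum of them. For $\eta>0$ take a smooth convex function $a_\eta$ with $a_\eta(t)=|t|$ for $|t|\geq\eta$, and put
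\[
M_\eta(s,t)=\tfrac12\big(s+t+a_\eta(s-t)\big).
\]
Then $\max\leq M_\eta\leq\max+\eta$, and $M_\eta=\max$ where $|s-t|\geq\eta$. The two partial derivatives of $M_\eta$ are nonnegative and add up to $1$. Hence $\cL_C(V)$ is stable under finite maxima and minima. Clearly $\cL_C+\cL_D\subset\cL_{C+D}$. By mollification, $\varphi\circ h\in\cL_{CD}$ if $h\in\cL_C$ and $\varphi:\R\to\R$ is $D$-Lipschitz.

We shall use the following known results.

\begin{itemize}
\item[(F1)] A space with a separating polynomial is superreflexive \cite[Chapter V]{DGZ}.
\item[(F2)] Let $X$ be reflexive and nonseparable, and let $\mu$ be the first ordinal of cardinality $\operatorname{dens}X$. There are projections $\Pi_\alpha$, $\omega\leq\alpha\leq\mu$, of norm one, such that $\Pi_\alpha\Pi_\beta=\Pi_{\min(\alpha,\beta)}$, $\Pi_\mu=I$, $\operatorname{dens}\Pi_\alpha X\leq|\alpha|$, and $\alpha\mapsto\Pi_\alpha x$ is norm continuous on the compact interval $[\omega,\mu]$ for each $x$ \cite[Chapter VI]{DGZ}.
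\item[(F3)] On a superreflexive space, with any equivalent norm, every $1$-Lipschitz real function is a uniform limit of $1$-Lipschitz $C^1$ functions \cite[Theorem 9]{J2}.
\item[(F4)] In case (B), for each $\lambda>1$ there is a polyhedral norm with $\|x\|\leq\|x\|_0\leq\lambda\|x\|$ \cite{DFH}. Such a norm has a countable boundary: there are $y_k^*\in X^*$ with $\|x\|_0=\max_{k\geq1}y_k^*(x)$ for every $x$ \cite{Fo}.
\end{itemize}

\section{Preliminary results: separating functions and sums of polynomials}

\subsection{Lipschitz separating functions}

In case (A), let $P_1,\dots,P_n$ be the homogeneous parts of a separating polynomial and let $d=2\cdot n!$. A suitable multiple $q$ of $\sum_jP_j^{d/j}$ is a $d$-homogeneous polynomial with
\[
q(x)\geq\|x\|^d\qquad(x\in X).
\]
We keep $q$ and $d$ fixed.

\begin{lemma}\label{Q}
There are $K\geq1$ and a $K$-Lipschitz function $Q\in\cS(X)$ with $Q(x)\geq\|x\|$ for all $x$. In case (B), $K$ can be any number greater than $1$.
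\end{lemma}

\begin{proof}
In case (A) take $Q=(1+q)^{1/d}$, as in \cite{AFK1}. Its derivative is bounded, since $\|q'(x)\|$ is at most a constant times $\|x\|^{d-1}\leq(1+q(x))^{1-1/d}$.

In case (B) apply (F4) with $\lambda=K^{1/2}$. Put $\xi_0=1$ and $\xi_k=K^{1/(2k)}y_k^*$ for $k\geq1$. These functions are $K$-Lipschitz, and for each $x$ there is $k_0$ with
\[
\xi_{k_0}(x)>\|x\|_0\geq\limsup_k\xi_k(x).
\]
Define $m_0=\xi_0$ and $m_k=M_{1/k}(m_{k-1},\xi_k)$. Then $m_k\in\cS(X)$ is $K$-Lipschitz and $m_k\geq\xi_j$ for $j\leq k$. On some neighbourhood of $x$ we have, for all large $k$, that $m_{k-1}\geq\xi_{k_0}\geq\xi_k+1/k$, and so $m_k=m_{k-1}$. Thus the sequence is locally stationary, and $Q=\lim m_k$ is as required.
\end{proof}

For $t>0$ the function $Q_t(x)=tQ(x/t)$ is in $\cS(X)$, is $K$-Lipschitz, and satisfies
\begin{equation}\label{Qt}
\|x\|\leq Q_t(x)\leq K\|x\|+tQ(0).
\end{equation}

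\subsection{Coordinates and sums of polynomials}

In this subsection we are in case (A). The operator in the next lemma goes back to \cite{JTZ}.

\begin{lemma}\label{T}
There are $p\in\N$, a set $\Gamma$, a linear injection $T:X\to\ell_p(\Gamma)$ with $\|T\|\leq1$, and points $a_{F,k}\in X$, indexed by the finite sets $F\subset\Gamma$ and by $k\in\N$, such that every $x\in X$ lies in the closure of
\[
\{a_{F,k}:F\subset\supp Tx,\ k\in\N\}.
\]
\end{lemma}

\begin{proof}
By (F1) and Pisier's theorem \cite{P} we may renorm $X$ so that, for some $p\geq2$ and $c>0$,
\[
\big\|\tfrac{x+y}2\big\|^p+c\|x-y\|^p\leq\tfrac12\big(\|x\|^p+\|y\|^p\big).
\]
If $\Pi$ is a projection of norm one, then $\|\Pi x\|\leq\|(x+\Pi x)/2\|$, so $2c\|x-\Pi x\|^p\leq\|x\|^p-\|\Pi x\|^p$. The projections of (F2) therefore satisfy
\[
\sum_\alpha\|(\Pi_{\alpha+1}-\Pi_\alpha)x\|^p\leq\|x\|^p/(2c).
\]
Now use induction on the density. A separable space injects into $\ell_p$. In the nonseparable case, the ranges of $\Pi_\omega$ and of the $\Pi_{\alpha+1}-\Pi_\alpha$ have smaller density, so they have injections of norm at most one into spaces $\ell_p(\Gamma_\alpha)$. Composing with these projections and taking the $\ell_p$-sum gives a bounded operator $T$. It is injective because $\alpha\mapsto\Pi_\alpha x$ is continuous. Finally, increase $p$ to an integer, return to the original norm and rescale $T$.

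For each finitely supported rational vector $v\in\ell_p(\Gamma)$ and $j,R\in\N$, choose $a(v,j,R)\in B(0,R)$ with $\|Ta(v,j,R)-v\|<1/j$, if such a point exists. Let $(a_{F,k})_k$ enumerate the rational linear span of the chosen points with $\supp v\subset F$. Given $x\in B(0,R)$, take such vectors $v_j$ with $\supp v_j\subset\supp Tx$ and $\|Tx-v_j\|<1/j$. The points $a(v_j,j,R)$ exist and their images tend to $Tx$. Since $X$ is reflexive and $T$ is injective, they tend weakly to $x$. So $x$ is in their closed linear span.
\end{proof}

We write $x_\gamma=(Tx)(\gamma)$. Let $\cA$ be the set of $h\in C^1(X)$ such that, for each bounded set $B$ and each $\delta>0$, some polynomial $P$ satisfies $|h-P|_x\leq\delta$ on $B$. This is an algebra. By the $C^1$ Weierstrass theorem, a smooth function of finitely many members of $\cA$ is in $\cA$.

Say that $u:X\to\R$ has \emph{size at most $N$} if $u=\varphi(\xi_1,\dots,\xi_N)$, where the $\xi_j$ are polynomials of degree at most $N$, bounded by $N$ on the unit ball, and $\varphi\in C^\infty(\R^N)$ is bounded by $N$ together with its partial derivatives of orders one and two.

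\begin{lemma}\label{sum}
Let $\beta\in C^\infty(\R)$ vanish near $0$, and put $w_F(x)=\prod_{\gamma\in F}\beta(x_\gamma)$. Let $I$ be a family of $m$-element subsets of $\Gamma$, and let $u_F$, $F\in I$, have size at most $N$. Then the family $(w_Fu_F)_{F\in I}$ is locally finite, $\sum_F|w_Fu_F|_x$ is bounded on bounded sets, and $\sum_Fw_Fu_F\in\cA$.
\end{lemma}

\begin{proof}
Suppose $\beta=0$ on $[-\eta,\eta]$. Then $w_F$ vanishes on $B(x,\eta/2)$ unless $F$ is contained in the finite set $\{\gamma:|x_\gamma|>\eta/2\}$. This gives local finiteness.

Fix $B=B(0,R)$ and $\delta\in(0,1)$. For the polynomials $\xi$ occurring in the $u_F$, the numbers $|\xi|_x$, $x\in B$, are bounded in terms of $N$ and $R$. The outer functions $\varphi$ form a precompact subset of $C^1$ of any cube, so finitely many polynomials on $\R^N$ suffice to approximate all of them there. Hence there are polynomials $P_F$, of uniformly bounded degree, with $|u_F-P_F|_x\leq\delta$ on $B$. Approximating the smooth function $\beta(t)/t^{p+1}$ in $C^1[-R,R]$, we also get a polynomial $\pi$ with
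\[
|\pi(t)-\beta(t)|+|\pi'(t)-\beta'(t)|\leq\delta|t|^p\qquad(|t|\leq R).
\]
There is $M$, independent of $\delta$, such that $|u_F|_x\leq M$ on $B$ and $|\beta(t)|+|\beta'(t)|\leq M|t|^p$ for $|t|\leq R$. Put $G_F(x)=P_F(x)\prod_{\gamma\in F}\pi(x_\gamma)$. For $x\in B$ we have $\sum_\gamma|x_\gamma|^p\leq R^p$, and so
\begin{align*}
\sum_F|w_Fu_F|_x&\leq M^{m+1}R^{pm},\\
\sum_F|w_Fu_F-G_F|_x&\leq(m+1)(M+1)^mR^{pm}\,\delta .
\end{align*}
For the second inequality, replace the $m+1$ factors one at a time.

The $G_F$ have uniformly bounded degree and $\sum_F|G_F(x)|$ is bounded on $B$. By interpolation and polarization, the symmetric $j$-linear forms $A_{F,j}$ of their homogeneous parts satisfy $\sum_F|A_{F,j}(y_1,\dots,y_j)|\leq C\|y_1\|\cdots\|y_j\|$. So $\sum_FG_F$ is a continuous polynomial, whose directional derivatives can be computed term by term. As $\delta$ is arbitrary, $\sum_Fw_Fu_F\in\cA$.
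\end{proof}

\section{The proof of the fine approximation theorem}

\subsection{Partitions of unity and gluing}

We index bump functions by finite sets of coordinates, as Toru\'nczyk did in \cite{Tor}. Property (3) below will be needed only in Subsection \ref{analytic}.

\begin{lemma}\label{cover}
Let $\mathcal V$ be a cover of $U$ by open subsets of $U$, and let $f\in\cS(U)$. For each $n\in\N$ there is a locally finite family $(b_{n,i})_{i\in I_n}$ of nonnegative functions in $\cS(X)$, each supported in a member of $\mathcal V$, such that the sums $b_n=\sum_ib_{n,i}$ have these properties:
\begin{enumerate}
\item $U=\bigcup_n\{b_n\geq1\}$;
\item $b_n$ has bounded support, and $\sup_{x\in X}\sum_i|b_{n,i}|_x<\infty$;
\item in case (A), $b_n$ and $b_nf$ (extended by zero) belong to $\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (B), let $a\in U$. If $\rho$ is small and $tQ(0)<\rho/2$, the Lipschitz function $\chi(Q_t(\cdot-a)/\rho)$ equals $1$ near $a$ and has bounded support in a member of $\mathcal V$. By separability countably many of these functions suffice, and each $I_n$ is a singleton.

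In case (A), make the following choices for each $x\in U$. Take a rational $\rho>0$ such that $B(x,3\rho)$ lies in a member of $\mathcal V$ and $f$ agrees on this ball with a function $u=\varphi(\xi_1,\dots,\xi_l)$, where $\varphi$ has compact support. By Lemma \ref{T}, take $F\subset\supp Tx$ and $k$ with $q(x-a_{F,k})<\rho^d/2$. The function
\[
c=\chi\big(q(\cdot-a_{F,k})/\rho^d\big)
\]
equals $1$ at $x$ and is supported in $B(x,3\rho)$. Take an integer $N\geq\|x\|+3\rho$ such that $c$ and $cu$ have size at most $N$ and $|x_\gamma|\geq1/N$ for $\gamma\in F$. Call $(|F|,k,\rho,N)$ the type of $x$.

There are countably many possible types, which we number by $n$. Let $I_n$ consist of the sets $F$ chosen for points of the $n$th type. For each $F\in I_n$ select one such point, and let $c_F,u_F$ be its functions $c,u$. Then $c_Ff=c_Fu_F$. Note that $c_F$ is determined by $F$ and the type, so it does not depend on the selected point.

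With $\beta(t)=1-\chi(N^2t^2)$, put $b_{n,F}=w_Fc_F$. If $x$ is any point of the $n$th type and $F$ is its set, then $b_{n,F}(x)=1$. This gives (1). The supports of the $b_{n,F}$ lie in $B(0,N)$, so (2) and (3) follow from Lemma \ref{sum}, applied to $(c_F)$ and to $(c_Fu_F)$.
\end{proof}

Given such families, put $\lambda(t)=1-\chi(2t)$ and
\begin{equation}\label{en}
e_n=\frac{\lambda(b_n)}{b_n}\prod_{j<n}\big(1-\lambda(b_j)\big),
\end{equation}
where $\lambda(t)/t$ is regarded as a smooth function vanishing near $0$. Then $e_n\in\cS(X)$ and $\sup_x|e_n|_x<\infty$. Moreover $e_n=0$ on $\{b_j>1/2\}$ for $j<n$, and $\sum_ne_nb_n=1$ on $U$ by telescoping.

\begin{lemma}\label{partition}
Let $\mathcal V$ be a cover of $U$ by open subsets of $U$, and let $\varepsilon:U\to(0,\infty)$ be continuous. There are a locally finite partition of unity $(\psi_i)$ on $U$, with each $\psi_i\in\cS(X)$ supported in some $V_i\in\mathcal V$, and numbers $\eta_i>0$ such that
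\[
\sum_i\eta_i|\psi_i|_x\leq\varepsilon(x)\qquad(x\in U).
\]
\end{lemma}

\begin{proof}
Refine $\mathcal V$ so that $\varepsilon$ has a positive infimum on each member. Apply Lemma \ref{cover} with $f=0$, and put $\psi_{n,i}=e_nb_{n,i}$. The numbers $S_n=\sup_x\sum_i|\psi_{n,i}|_x$ are finite, and we may take $\eta_{n,i}=2^{-n}(1+S_n)^{-1}\inf_{V_{n,i}}\varepsilon$.
\end{proof}

The next argument is the usual one, see \cite{M,HJ}.

\begin{lemma}\label{glue}
Let $f:U\to\R$, $\Lambda:U\to X^*$ and $L:U\to[0,\infty)$. Suppose that each point of $U$ has an open neighbourhood $V$ on which $f$ is a uniform limit of functions $g\in\cS(V)$ with $\|g'-\Lambda\|\leq L$. Then for each continuous $\varepsilon:U\to(0,\infty)$ there is $g\in\cS(U)$ with $|g-f|\leq\varepsilon$ and $\|g'-\Lambda\|\leq L+\varepsilon$.

In particular, a function on $X$ which is locally in $\cL_C$ belongs to $\cL_{C'}(X)$ for all $C'>C$.
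\end{lemma}

\begin{proof}
Apply Lemma \ref{partition} to these neighbourhoods. Choose $g_i\in\cS(V_i)$ with $|g_i-f|\leq\eta_i$ and $\|g_i'-\Lambda\|\leq L$, and put $g=\sum\psi_ig_i$. Since $\sum\psi_i'=0$,
\[
g-f=\sum\psi_i(g_i-f),\qquad g'-\Lambda=\sum\psi_i(g_i'-\Lambda)+\sum(g_i-f)\psi_i'.
\]
Both estimates follow.
\end{proof}

\subsection{Smooth approximation in the separable case}

This subsection and the next one prove the following.

\begin{proposition}\label{smooth}
In both cases (A) and (B), every $1$-Lipschitz function $f:X\to\R$ belongs to $\cL_C(X)$ for all $C>1$.
\end{proposition}

The lattice formula in the next proof is modelled on the classical argument for the Kat\v etov--Tong insertion theorem \cite{To}.

\begin{lemma}\label{separable}
Let $X$ be separable and let $K$ be as in Lemma \ref{Q}. Every $1$-Lipschitz function $f$ on $X$ belongs to $\cL_C(X)$ for all $C>K$.
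\end{lemma}

\begin{proof}
Let $(x_i)$ be a sequence all of whose tails are dense, and put
\begin{align*}
u_n(x)&=\min_{i\leq n}\big(f(x_i)+Q_{1/i}(x-x_i)\big),\\
l_n(x)&=\max_{i\leq n}\big(f(x_i)-Q_{1/i}(x-x_i)\big).
\end{align*}
These functions are in $\cL_K(X)$. By \eqref{Qt}, $u_n$ decreases and $l_n$ increases pointwise to $f$. Given $\eta>0$, let
\[
v=\sup_n\min\{l_n+\eta,\,u_n\}.
\]
Clearly $v\leq f+\eta$. The open sets $W_N=\{l_N+\eta>u_N\}$ cover $X$. On $W_N$ the $N$th term of the supremum equals $u_N$, and all later terms are at most $u_N$. So $v\geq f$, and on $W_N$ the function $v$ is the maximum of the first $N$ terms. By Lemma \ref{glue}, $v\in\cL_C(X)$. Now let $\eta\to0$.
\end{proof}

This proves Proposition \ref{smooth} in case (B), where $K$ is as close to $1$ as we wish.

\subsection{Smooth approximation in the case of arbitrary density}

Here we are in case (A). We first show that the size of the constant does not matter.

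\begin{lemma}\label{improve}
If there is a finite $D$ such that all $1$-Lipschitz functions on $X$ belong to $\cL_D(X)$, then they all belong to $\cL_C(X)$ for every $C>1$.
\end{lemma}

\begin{proof}
By (F1) and (F3) it suffices to consider $f\in C^1(X)$ with $\|f'\|\leq1$. Let $\delta>0$ and $x\in X$. On a small ball around $x$, the function $f-f'(x)$ is $\delta$-Lipschitz. It agrees there with a $\delta$-Lipschitz function on $X$, which is in $\cL_{D\delta}(X)$. So $f$ is locally in $\cL_{1+D\delta}$, and Lemma \ref{glue} applies.
\end{proof}

The next lemma is the inductive step. The device of adding a bonus where $\alpha\mapsto\Pi_\alpha x$ jumps is borrowed from the theory of Talagrand operators, see \cite{Ha}. Projectional resolutions also appear in connection with smooth Lipschitz approximation in \cite{FK}, and are used in \cite{Wa} to construct polynomial embeddings.

\begin{lemma}\label{step}
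Let $X$ be nonseparable, and suppose that Proposition \ref{smooth} holds for its closed subspaces of smaller density. Then every $1$-Lipschitz function $f$ on $X$ belongs to $\cL_{3+6K}(X)$.
\end{lemma}

\begin{proof}
The function $\nu=q^{1/d}$ is the uniform limit of $Q_t=(t^d+q)^{1/d}$ as $t\to0$. Thus $\nu\in\cL_K(X)$, $\nu\geq\|\cdot\|$ and $\nu(0)=0$. Take $(\Pi_\alpha)$ from (F2), fix $\eta>0$, and put
\begin{gather*}
s_\alpha(x)=\nu(x-\Pi_\alpha x),\qquad j_\alpha(x)=\nu(\Pi_{\alpha+1}x-\Pi_\alpha x),\\
f_\alpha=f\circ\Pi_\alpha-s_\alpha+3\min\{s_\alpha,\eta\}.
\end{gather*}
Since $|f\circ\Pi_\alpha-f|\leq s_\alpha$, we have
\begin{equation}\label{falpha}
f_\mu=f,\qquad f_\alpha\leq f+3\eta,\qquad f_\alpha(x)>f(x)\ \text{ if }\ 0<s_\alpha(x)\leq\eta .
\end{equation}
Define
\[
v_*=f_\omega+\eta,\qquad v_\alpha=\max\{f_\alpha,f_{\alpha+1}\}+\min\{j_\alpha,\eta\}\quad(\omega\leq\alpha<\mu),
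\]
and let $v$ be the supremum of all these functions.

For $\alpha<\mu$, the hypothesis applied to $f|_{\Pi_\alpha X}$ gives $f\circ\Pi_\alpha\in\cL_2(X)$. Also $s_\alpha,j_\alpha\in\cL_{2K}(X)$, and $t\mapsto3\min\{t,\eta\}-t$ is $2$-Lipschitz. As $\mu$ is a limit ordinal, $v_*$ and all the $v_\alpha$ belong to $\cL_D(X)$ with $D=2+6K$. In particular they and $v$ are $D$-Lipschitz.

Fix $x$. The number $f_\alpha(x)$ is a continuous function of $\Pi_\alpha x$, so it attains a maximum $M$ over $[\omega,\mu]$, say at $\alpha$. We claim that
\begin{equation}\label{strict}
v(x)>M.
\end{equation}
Suppose first that $\Pi_\alpha x\neq x$. The closed set $\{\beta:\Pi_\beta x=\Pi_\alpha x\}$ has a largest element $\beta$, and $\beta<\mu$. Then $f_\beta(x)=M$ and $j_\beta(x)>0$, so $v_\beta(x)>M$.

Suppose now that $\Pi_\alpha x=x$, so that $M=f(x)$. Let $\beta$ be the least index with $\Pi_\beta x=x$; then $f_\beta(x)=M$. If $\beta=\omega$, then $v_*(x)>M$. If $\beta=\gamma+1$, then $j_\gamma(x)>0$ and $v_\gamma(x)>M$. Finally, $\beta$ cannot be a limit ordinal greater than $\omega$. Indeed, some $\gamma<\beta$ would then satisfy $0<s_\gamma(x)\leq\eta$, and \eqref{falpha} would give $f_\gamma(x)>M$. This proves \eqref{strict}.

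Put $\delta=v(x)-M$. The set $J=\{\alpha:j_\alpha(x)>\delta/2\}$ is finite. Otherwise it would contain a strictly increasing sequence $(\alpha_k)$, and $\Pi_{\alpha_k}x$ and $\Pi_{\alpha_k+1}x$ would have the same limit. For $\alpha\notin J$ we have $v_\alpha(x)\leq v(x)-\delta/2$, hence $v_\alpha\leq v-\delta/4$ on $B(x,\delta/(8D))$. On this ball, $v$ is therefore the maximum of $v_*$ and the $v_\alpha$ with $\alpha\in J$.

So $v$ is locally in $\cL_D$, and $v\in\cL_{D+1}(X)$ by Lemma \ref{glue}. By \eqref{falpha} and \eqref{strict}, $f\leq v\leq f+4\eta$. Let $\eta\to0$.
\end{proof}

Proposition \ref{smooth} in case (A) now follows by transfinite induction on $\operatorname{dens}X$, because closed subspaces inherit separating polynomials. For separable $X$ use Lemmas \ref{separable} and \ref{improve}. For nonseparable $X$ use Lemmas \ref{step} and \ref{improve}.

\subsection{Entire approximations which are small on complex sets}

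Call a function \emph{cylindrical} if it has the form $\varphi(y_1^*,\dots,y_l^*)$ on $X$, where $y_i^*\in X^*$ and $\varphi\in C^\infty(\R^l)$ is bounded, as is each of its derivatives. Cylindrical functions form an algebra. Gaussian kernels with different weights in different variables, as used below, originate in \cite{K}.

\begin{lemma}\label{damp}
Let $r_1,\dots,r_k$ be generators, where $k\geq0$, and let $h$ vanish on each of the sets $\{r_j<3\}$. In case (A) assume that $h\in\cA$ has bounded support, and in case (B) that $h$ is cylindrical. Given positive numbers $c_1,\dots,c_k,R,\delta$, there is an entire function $H$ such that:
\begin{enumerate}
\item $|H-h|_x\leq\delta$ for all $x\in X$;
\item $|H(z)|\leq\delta$ whenever $z\in\widetilde X$, $\|z\|\leq R$ and, for some $j$,
\[
\operatorname{Re}r_j(z)\leq1\qquad\text{and}\qquad\sum_{i=1}^kc_i\big(\operatorname{Im}r_i(z)\big)^2\leq c_j/2 .
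\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a $C^\infty$ function $\theta:\R\to[0,1]$ with $|\theta'|\leq2$, equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. For $\kappa>0$ and $\zeta\in\C$ put
\[
\theta_\kappa(\zeta)=\sqrt{\kappa/\pi}\int_\R\theta(t)e^{-\kappa(\zeta-t)^2}\,dt .
\]
On $\R$ we have $0\leq\theta_\kappa\leq1$ and $|\theta_\kappa'|\leq2$, and $\theta_\kappa\to\theta$, $\theta_\kappa'\to\theta'$ uniformly as $\kappa\to\infty$. Furthermore,
\begin{equation}\label{gauss}
\begin{gathered}
|\theta_\kappa(s+it)|\leq e^{\kappa t^2}\theta_\kappa(s)\qquad(s,t\in\R),\\
\theta_\kappa(s)+|\theta_\kappa'(s)|\leq3e^{-\kappa(2-s)^2}\qquad(s\leq2).
\end{gathered}
\end{equation}

Let $w(x)=1+\sum_j\|r_j'(x)\|$. In both cases $w(x)|h|_x$ is bounded. We first find an entire $G$ with
\begin{equation}\label{G}
w(x)\,|G-h|_x\leq\delta/4\qquad(x\in X).
\end{equation}
In case (B), $w$ is constant, and it suffices to convolve the outer function of $h$ with a narrow Gaussian.

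In case (A), take $S>0$ with $q\leq S$ on $\supp h$, and let $r_0=4-q/S$. The function $\theta(r_0)$ has bounded support and equals $1$ on $\supp h$. Since $h\in\cA$, there is a polynomial $P$ with
\[
w(x)|P\theta(r_0)-h|_x=w(x)|(P-h)\theta(r_0)|_x\leq\delta/8\qquad(x\in X).
\]
As $\kappa\to\infty$, the quantity $w(x)|P\theta_\kappa(r_0)-P\theta(r_0)|_x$ tends to $0$ uniformly on the bounded set $\{q\leq3S\}$. Outside this set it is at most $C(1+\|x\|)^me^{-\kappa(q(x)/S-2)^2}$ by \eqref{gauss}, with $C,m$ independent of $\kappa$. Since $q\geq\|\cdot\|^d$, it tends to $0$ uniformly there as well. So $G=P\theta_\kappa(r_0)$ satisfies \eqref{G} for large $\kappa$.

With $G$ fixed, put $\sigma=\prod_{j=1}^k\theta(r_j)$ and $\sigma_\kappa=\prod_{j=1}^k\theta_{\kappa c_j}(r_j)$. Then $\sigma h=h$ and $|\sigma_\kappa|_x\leq2w(x)$, while $|\sigma_\kappa-\sigma|_x/w(x)\to0$ uniformly. Hence, for large $\kappa$ and all $x$,
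\[
|G\sigma_\kappa-h|_x\leq|G-h|_x|\sigma_\kappa|_x+|h|_x|\sigma_\kappa-\sigma|_x\leq\delta .
\]
If $z$ and $j$ are as in (2), then \eqref{gauss} gives $|\sigma_\kappa(z)|\leq3e^{\kappa c_j/2}e^{-\kappa c_j}$. As $G$ is bounded for $\|z\|\leq R$, we can take $H=G\sigma_\kappa$ with $\kappa$ large.
\end{proof}

\subsection{From smooth to real analytic functions}\label{analytic}

\begin{lemma}\label{uniform}
For every $f\in\cS(U)$ there is a real analytic $g:U\to\R$ with $|g-f|_x\leq1$ for all $x\in U$.
\end{lemma}

\begin{proof}
We shall find a decomposition $f=\sum_nh_n$, locally finite on $U$, bounded open sets $Z_j\subset\widetilde X$ covering $U$, and entire functions $H_n$, such that
\begin{equation}\label{Hn}
|H_n-h_n|_x\leq2^{-n}\quad(x\in X),\qquad |H_n|\leq2^{-n}\ \text{ on }\ \bigcup_{j<n}Z_j .
\end{equation}
Then $\sum H_n$ converges uniformly on each $Z_j$. Its sum is holomorphic on $\bigcup Z_j$ and can be differentiated term by term, so its restriction $g$ to $U$ is as required.

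\emph{Case (A).} Take $b_n$ from Lemma \ref{cover}, with $\mathcal V=\{U\}$, and $e_n$ from \eqref{en}. The functions $h_n=e_n\cdot(b_nf)$ belong to $\cA$, have bounded support, and form a locally finite decomposition of $f$ on $U$.

For each $j$ take $S_j>0$ with $q\leq S_j$ on $\supp b_j$. As $\chi(b_j)\in\cA$, there is a polynomial $P_j$ with $|P_j-3\chi(b_j)|\leq1/2$ on $\{q\leq6S_j\}$. Put
\[
r_j=P_j^2+q/(2S_j).
\]
Where $b_j\geq1$ we have $r_j\leq3/4$. Where $r_j<3$ we have $q<6S_j$ and $|P_j|<2$, so $\chi(b_j)<1$ and $b_j>1/2$. Thus $h_n$ vanishes on $\{r_j<3\}$ for $j<n$.

Choose $c_i>0$ with $c_i|r_i(z)|^2\leq2^{-i}$ for $\|z\|\leq i$. Then $\Sigma(z)=\sum_{i\geq1}c_i(\operatorname{Im}r_i(z))^2$ is continuous on $\widetilde X$ and zero on $X$. Take $R_j$ with $\supp b_j\subset B(0,R_j)$. The open set
\[
Z_j=\{z\in\widetilde X:\|z\|<R_j,\ \operatorname{Re}r_j(z)<1,\ \Sigma(z)<c_j/2\}
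\]
contains $\{b_j\geq1\}$, so these sets cover $U$. Lemma \ref{damp}, applied to $h_n$ and $r_1,\dots,r_{n-1}$, gives \eqref{Hn}.

\emph{Case (B).} By separability, $U$ is covered by a sequence of balls $B(x_j,\rho_j)$ such that $B(x_j,16\rho_j)\subset U$ and $f$ agrees on $B(x_j,16\rho_j)$ with a cylindrical function $F_j$. Put $B_j=B(x_j,5\rho_j)$.

We claim that for each $n$ some cylindrical $f_n$ agrees with $f$ on $B_1\cup\dots\cup B_n$. For the proof of this claim only, reorder these $n$ balls so that $\rho_1\geq\dots\geq\rho_n$. Suppose $i<j\leq n$ and $\|x_j-x_i\|>11\rho_i$. If $y^*$ is a norming functional for $x_j-x_i$, then $y^*(\cdot-x_i)$ is less than $5\rho_i$ on $B_i$ and greater than $6\rho_i$ on $B_j$. Taking a product of cut-off functions, we obtain a cylindrical $\beta_i$ equal to $1$ on $B_i$ and to $0$ on every such $B_j$. Let
\[
\psi_i=\beta_i\prod_{l<i}(1-\beta_l),\qquad f_n=\sum_{i\leq n}\psi_iF_i .
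\]
Let $x\in B_j$, $j\leq n$. Then $\psi_i(x)=0$ for $i>j$, and $\sum_{i\leq j}\psi_i(x)=1$. If $i\leq j$ and $\psi_i(x)\neq0$, then $\|x_j-x_i\|\leq11\rho_i$, so $\|x-x_i\|<16\rho_i$ and $F_i(x)=f(x)$. This proves the claim.

Put $f_0=0$ and $h_n=f_n-f_{n-1}$. Then $h_n$ is cylindrical and vanishes on $B_j$ for $j<n$, and $f=\sum h_n$ on $U$. Define
\[
c_j=2^{-j}\rho_j^2,\qquad Z_j=\{x+iy:\|x-x_j\|<\rho_j,\ \|y\|^2<c_j/2\}.
\]

Fix $n$. The function $h_n$ is invariant under translations by a closed subspace $E$ of finite codimension. So $h_n(x)\neq0$ implies $\operatorname{dist}(x-x_j,E)\geq5\rho_j$ for all $j<n$. Since $X/E$ is finite-dimensional, there are $y_1^*,\dots,y_m^*$ in the unit ball of $X^*$ with $\max_ky_k^*\geq\frac45\operatorname{dist}(\cdot,E)$. Put $r_{j,k}=y_k^*(\cdot-x_j)/\rho_j$. Wherever $h_n\neq0$ we have $\max_kr_{j,k}\geq4$ for each $j<n$.

Let $\tau$ be smooth, equal to $0$ on $(-\infty,3]$ and to $1$ on $[4,\infty)$, and put $\pi_{j,k}=\tau(r_{j,k})\prod_{l<k}(1-\tau(r_{j,l}))$. For $j<n$ we have $\sum_k\pi_{j,k}=1$ wherever $h_n\neq0$. Therefore
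\[
h_n=\sum_{k_1,\dots,k_{n-1}\leq m}h_n\,\pi_{1,k_1}\cdots\pi_{n-1,k_{n-1}} .
\]
Each summand is cylindrical and vanishes on $\{r_{j,k_j}<3\}$ for every $j<n$. If $z=x+iy\in Z_j$ with $j<n$, then
\[
\operatorname{Re}r_{j,k_j}(z)<1,\qquad\sum_{l<n}c_l\big(\operatorname{Im}r_{l,k_l}(z)\big)^2\leq\|y\|^2<c_j/2 .
\]
Apply Lemma \ref{damp} to each summand, with $\delta=2^{-n}m^{1-n}$ and $R$ large. The sum $H_n$ of the resulting functions satisfies \eqref{Hn}.
\end{proof}

We pass from uniform to fine approximation by rescaling with a positive function, a device which is also used in \cite{Wa}.

\begin{proposition}\label{transfer}
Let $f\in\cS(U)$ and let $\varepsilon:U\to(0,\infty)$ be continuous. There is a real analytic $g:U\to\R$ with $|g-f|_x\leq\varepsilon(x)$ for all $x\in U$.
\end{proposition}

\begin{proof}
Lemma \ref{partition} gives a strictly positive function $m=\sum\eta_i\psi_i\in\cS(U)$ with
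\[
|m|_x\leq\min\Big\{\frac12,\ \frac{\varepsilon(x)}{2(1+|f|_x)}\Big\}.
\]
By Lemma \ref{uniform} there are real analytic functions $G=f/m+E_1$ and $W=1/m+E_2$ with $|E_1|_x,|E_2|_x\leq1$. Since $|mE_2|_x\leq1/2$, we have $W>0$, and the geometric series gives $|(1+mE_2)^{-1}|_x\leq2$. The function $g=G/W$ is real analytic, and
\[
|g-f|_x=\Big|\frac{m(E_1-fE_2)}{1+mE_2}\Big|_x\leq2|m|_x(1+|f|_x)\leq\varepsilon(x).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{fine}}

In part (1) put $\Lambda=f'$ and $L=0$. In part (2) put $\Lambda=0$. In either case $\Lambda$ and $L$ are continuous, and $\lip(f-\Lambda(a),a)\leq L(a)$ for all $a\in U$.

Fix $a\in U$ and let $\delta=\varepsilon(a)$. On a small ball $V$ around $a$, the function $f-\Lambda(a)$ is $(L(a)+\delta)$-Lipschitz, and
\[
\|\Lambda-\Lambda(a)\|\leq\delta,\qquad L(a)\leq L+\delta,\qquad\delta\leq2\varepsilon .
\]
Extend $f-\Lambda(a)$ from $V$ to $X$ with the same Lipschitz constant. By Proposition \ref{smooth} the extension is in $\cL_{L(a)+2\delta}(X)$. Hence $f$ is a uniform limit on $V$ of functions $g\in\cS(V)$ with
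\[
\|g'-\Lambda\|\leq L(a)+3\delta\leq L+8\varepsilon .
\]
Lemma \ref{glue} gives $g_0\in\cS(U)$ with $|g_0-f|\leq\varepsilon$ and $\|g_0'-\Lambda\|\leq L+9\varepsilon$. Proposition \ref{transfer}, applied to $g_0$, gives a real analytic $g$ with $|g-f|\leq2\varepsilon$ and $\|g'-\Lambda\|\leq L+10\varepsilon$. It remains to replace $\varepsilon$ by $\varepsilon/10$. \qed

\section{Proof of Theorems \ref{main} and \ref{poly}}

We may assume that $\Lip(f)=1$ and $\varepsilon<1$. Put $\delta=\varepsilon/2$ and
\[
\Phi(x)=x-\frac{\delta x}{1+\|x\|}.
\]
Then $|f\circ\Phi-f|\leq\delta$. Writing $r=\|x\|$ and $s=\|y\|$, we have
\[
\Phi(x)-\Phi(y)=\Big(1-\frac{\delta}{1+r}\Big)(x-y)+\frac{\delta(r-s)}{(1+r)(1+s)}\,y ,
\]
and therefore
\[
\|\Phi(x)-\Phi(y)\|\leq\Big(1-\frac{\delta}{(1+r)(1+s)}\Big)\|x-y\| .
\]
So $\lip(f\circ\Phi,x)\leq1-\varepsilon_0(x)$, where $\varepsilon_0(x)=\delta(1+\|x\|)^{-2}$. Apply Theorem \ref{fine}(2) to $f\circ\Phi$, with $L=1-\varepsilon_0$ and error $\varepsilon_0$. We obtain a real analytic $g:X\to\R$ with $\|g'\|\leq1$ and $|g-f|\leq2\delta=\varepsilon$. \qed

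\begin{remark}
For spaces which do not contain $c_0$, the hypothesis of Theorem \ref{main} is necessary as well as sufficient. An analytic approximation of the norm yields a $C^\infty$ bump function, and by Deville's theorem \cite{De} a space which has such a bump and does not contain $c_0$ has a separating polynomial.
\end{remark}

\begin{remark}
Separability cannot be removed from Theorem \ref{poly}. It is well known that a polynomial on $c_0(\Gamma)$ depends on only countably many coordinates. By the identity theorem, so does a real analytic function on $c_0(\Gamma)$. For uncountable $\Gamma$ such a function cannot approximate the norm uniformly.
\end{remark}

\begin{remark}
One cannot have both the exact constant of Theorem \ref{main} and the variable error of Theorem \ref{fine}. Give $\R^2$ the $\ell_1$ norm and let $f(s,t)=s+|t|$. Suppose that $\Lip(g)\leq1$ and that $g-f$ tends to $0$ at infinity. Then $s\mapsto(g-f)(s,t)$ is nonincreasing and has limit $0$ at both ends. So $g=f$, which is not differentiable.
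\end{remark}

\end{document}
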